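# A short proof of the extension theorem for convex functions with prescribed subdifferentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azagra, Ferrera, Gómez-Gil and Mudarra characterized the pairs $(f,G)$, given on an arbitrary subset of a Banach space, that are restrictions of a continuous convex function and its full subdifferential. We give a one-page proof of their theorem. The main step splits the prescribed affine functions into two classes according to their slope in one direction, and shows that one class is irrelevant near the point considered. We also derive the bounded, separable, finite-dimensional and compact versions of the theorem.

## 1. The theorem

Let $X$ be a real Banach space, $E\subset X$ any set, and $f:E\to\mathbb R$ a function. For each $y\in E$, let $G(y)\subset X^*$ be nonempty, convex and weak\*-compact. An *exact extension* of $(f,G)$ is a continuous convex function $H:X\to\mathbb R$ with $H=f$ and $\partial H=G$ on $E$. Here
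$$\partial H(x)=\{p\in X^*: p(v)\le H(x+v)-H(x)\text{ for all }v\in X\}.$$
We assume $E\neq\emptyset$, since otherwise everything below is trivial. We write $B(x,r)$ for the closed ball with centre $x$ and radius $r$.

Let $\mathcal A$ be the family of prescribed affine functions
$$a_{y,p}(x)=f(y)+p(x-y),\qquad y\in E,\quad p\in G(y).$$
Write $a'\in X^*$ for the slope of $a\in\mathcal A$, so that $a_{y,p}'=p$. Throughout, $(a_k)$ denotes a sequence in $\mathcal A$.

**Theorem 1** ([1, Theorem 1.6]). *An exact extension exists if and only if the following conditions hold.*

- **(C)** *$a\le f$ on $E$ for every $a\in\mathcal A$.*
- **(GEX)** *If $\|a_k'\|\to\infty$, then $a_k(x)\to-\infty$ for every $x\in X$.*
- **(CS)** *If $x\in E$, $(a_k')$ is bounded and $a_k(x)\to f(x)$, then $G(x)\cap\overline{\{a_k':k\ge1\}}^{\,w^*}\neq\emptyset$.*

*In that case $F=\sup_{a\in\mathcal A}a$ is the smallest exact extension.*

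These are exactly the conditions of [1]. For $a_k=a_{y_k,y_k^*}$, the expressions appearing there are
$$y_k^*(y_k-x)-f(y_k)=-a_k(x),\qquad f(x)-f(y_k)-y_k^*(x-y_k)=f(x)-a_k(x).$$

### Previous work

For convex $E\subset\mathbb R^n$, Schulz and Schwartz [6] found the growth condition under which $F$ is a finite extension with $G\subset\partial F$ on $E$. Theorem 1, which gives equality, and its variants in Section 3 are due to Azagra, Ferrera, Gómez-Gil and Mudarra [1]. Theirs is the only earlier proof I know.

The principle behind our main step is that only almost active functions affect the subdifferential of a continuous supremum. It is classical, and underlies the formulas of Valadier [7] and their successors [3, 4]. We use none of these formulas.

### What is new

The contribution is the proof. We keep from [1] the formula for $F$, the routine check that it is an extension (Step 1 below), and the separation that begins Step 2. The three longer arguments are replaced.

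1. **Exactness of $F$.** Claim 2.5 of [1] selects almost maximizing affine functions at the moving points $x+u/k$, with errors $2^{-k}$. It bounds their slopes by a separate argument at $x+u$ and ends with an $\varepsilon$-estimate. We split $\mathcal A$ once and apply the hypotheses at the fixed point $x$. The slopes are then bounded automatically, and there are no error terms.

2. **Necessity of (CS).** The proof in [1] uses an auxiliary fact, a separation argument, a net of perturbed points $x+\sqrt{r_\alpha}\,v$, subgradients at those points, and norm-to-weak\* upper semicontinuity of the subdifferential. We use the single line (2).

3. **Necessity of the growth conditions.** The two arguments by contradiction in [1], for (GEX) and for its variant (EX), are both replaced by inequality (1). This inequality is the elementary half of the Moreau–Rockafellar duality between continuity and coercivity; see [5].

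### Tools

The proof uses three textbook facts, all of which are also used in [1].

- **Banach–Alaoglu.** Every bounded sequence in $X^*$ has a weak\* cluster point.
- **Separation.** If $K\subset X^*$ is nonempty, convex and weak\*-closed and $q\notin K$, there are $u\in X$ and $c\in\mathbb R$ with $p(u)<c<q(u)$ for all $p\in K$.
- **Continuity of suprema.** A real-valued supremum of continuous affine functions on a Banach space is continuous [2, Proposition 4.1.5]. A short proof is recalled in the appendix.

## 2. Proof of Theorem 1

### Necessity

Let $H$ be an exact extension. Then $a\le H$ for every $a\in\mathcal A$. This gives (C), and also $F\le H$.

Taking suprema over a ball gives
$$a(x)+r\|a'\|\le\sup_{B(x,r)}H\qquad(a\in\mathcal A,\ x\in X,\ r>0).\tag{1}$$
For each $x$, the right side is finite when $r$ is small. This gives (GEX).

Let $x$ and $(a_k)$ be as in (CS), and let $p$ be any weak\* cluster point of the bounded sequence $(a_k')$. For every $v\in X$,
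$$p(v)\le\limsup_k a_k'(v)\le\lim_k\big(H(x+v)-a_k(x)\big)=H(x+v)-H(x).\tag{2}$$
Thus $p\in\partial H(x)=G(x)$, which gives (CS).

### Sufficiency

Assume (C), (GEX) and (CS). Applied to subsequences, (GEX) says:
$$\text{if }(a_k(x))\text{ is bounded below for some }x\in X,\text{ then }(a_k')\text{ is bounded.}\tag{3}$$

**Step 1: $F$ is a continuous convex extension of $f$, and $G\subset\partial F$ on $E$.**

Fix $x_0\in E$. Given $x\in X$, choose $(a_k)$ with $a_k(x)\to F(x)\in(-\infty,+\infty]$. The slopes are bounded by (3), and (C) gives
$$a_k(x)\le f(x_0)+\|a_k'\|\,\|x-x_0\|.$$
So the convex function $F$ is finite everywhere, and hence continuous.

By (C), $F\le f$ on $E$. If $y\in E$ and $p\in G(y)$, then $a_{y,p}\le F$ and $a_{y,p}(y)=f(y)$. Hence $F(y)=f(y)$ and $p\in\partial F(y)$.

**Step 2: $\partial F\subset G$ on $E$.**

Let $x\in E$ and $q\in X^*\setminus G(x)$. Choose $u\in X$ and $c\in\mathbb R$ with
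$$p(u)<c<q(u)\qquad\text{for all }p\in G(x).$$
Call $a\in\mathcal A$ *steep* if $a'(u)\ge c$, and let $h$ be the supremum of the steep functions. Since $h\le F$, the function $h$ is real-valued and continuous, unless there are no steep functions and $h\equiv-\infty$.

We have $h(x)<f(x)$. Otherwise $h(x)=f(x)$, and there are steep $a_k$ with $a_k(x)\to f(x)$. Their slopes are bounded by (3) and lie in the weak\*-closed half-space $\{p:p(u)\ge c\}$, which misses $G(x)$. This contradicts (CS).

Therefore $h(x+tu)<f(x)+tc$ for some small $t>0$. Every non-steep $a$ obeys the same bound, because $a(x)\le f(x)$ and $a'(u)<c$. Hence
$$F(x+tu)\le f(x)+tc<F(x)+t\,q(u),$$
and so $q\notin\partial F(x)$. $\qquad\blacksquare$

## 3. The other versions

The remaining theorems of [1] involve three more conditions, again written in our notation.

- **(EX)** If $\|a_k'\|\to\infty$, then $a_k(0)/\|a_k'\|\to-\infty$.
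- **(SCS)** If $x\in E$, $(a_k')$ is bounded and $a_k(x)\to f(x)$, then there are $p_k\in G(x)$ with $a_k'-p_k\to0$ in the weak\* topology.
- **(PCS)** If $x\in E$, $a\in\mathcal A$ and $a(x)=f(x)$, then $a'\in G(x)$.

**Theorem 2** ([1, Theorems 1.5, 1.4, 1.1 and 1.2, respectively]).

(i) *There is an exact extension that is bounded on bounded sets if and only if (C), (EX) and (CS) hold.*

(ii) *If $X$ is separable, (CS) may be replaced by (SCS), both in (i) and in Theorem 1.*

(iii) *If $X=\mathbb R^n$, an exact extension exists if and only if (C), (EX) and (SCS) hold.*

(iv) *If $X=\mathbb R^n$, $E$ is compact and $G$ is upper semicontinuous, an exact extension exists if and only if (C) and (PCS) hold.*

*In each case the extension can be taken to be $F$.*

**Proof.** (i) Suppose an exact extension is bounded on bounded sets, and let $\|a_k'\|\to\infty$. Then (1) with $x=0$ gives $\limsup_k a_k(0)/\|a_k'\|\le-r$ for every $r>0$. This is (EX). Conditions (C) and (CS) hold by Theorem 1.

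Conversely, assume (C), (EX) and (CS). For every $r>0$, (EX) gives
$$\sup_{B(0,r)}a_k=a_k(0)+r\|a_k'\|\to-\infty\qquad\text{whenever }\|a_k'\|\to\infty.$$
In particular (GEX) holds, so $F$ is an exact extension. The same limit shows that, for each $r$, there is $L>0$ such that $a\le0$ on $B(0,r)$ whenever $a\in\mathcal A$ and $\|a'\|>L$. By (C), all other $a\in\mathcal A$ are at most $f(x_0)+L(r+\|x_0\|)$ on this ball. So $F$ is bounded above on $B(0,r)$. It is bounded below there because it has a continuous affine minorant.

(ii) Condition (SCS) implies (CS). Indeed, a weak\* cluster point of $(a_k')$ is then also a cluster point of $(p_k)$, and so lies in $G(x)$.

It remains to show that (SCS) is necessary. Suppose an exact extension exists, and let $x$ and $(a_k)$ be as in (SCS). Take a closed ball $K\subset X^*$ containing $G(x)$ and all the $a_k'$. Since $X$ is separable, the weak\* topology on $K$ is compact and is given by a metric $d$. By (2), all cluster points of $(a_k')$ lie in $G(x)$, so $d(a_k',G(x))\to0$. Choose $p_k\in G(x)$ with $d(a_k',p_k)\to0$. Each evaluation $p\mapsto p(v)$ is uniformly continuous on $(K,d)$, so $a_k'-p_k\to0$ in the weak\* topology.

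(iii) This follows from (i) and (ii), since every real-valued convex function on $\mathbb R^n$ is continuous and bounded on bounded sets. Here the convergence in (SCS) is norm convergence.

(iv) An upper semicontinuous, compact-valued map on a compact set has compact graph. So the slopes of $\mathcal A$ are bounded, (GEX) is vacuous, and (C) makes $f$ Lipschitz.

Assume (C) and (PCS). Let $x\in E$ and $a_{y_k,p_k}(x)\to f(x)$. A subsequence of $(y_k,p_k)$ converges to some $(y,p)$ with $y\in E$ and $p\in G(y)$. Then $a_{y,p}(x)=f(x)$, so $p\in G(x)$. Thus (CS) holds and Theorem 1 applies.

Conversely, (C) and (CS) are necessary by Theorem 1, and (PCS) is (CS) for constant sequences. $\qquad\blacksquare$

## Appendix: continuity of suprema

Let $g$ be a real-valued supremum of a family of continuous affine functions $a$ on a Banach space. It is lower semicontinuous. Fix $x$ and put $d_a=g(x)-a(x)\ge0$. For every $v$,
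$$a'(v)\le g(x+v)-g(x)+d_a.$$
Applying this to $\pm v$ shows that the functionals $a'/(1+d_a)$ are pointwise bounded. By the uniform boundedness principle, there is $M>0$ with $\|a'\|\le M(1+d_a)$ for all $a$. If $M\|v\|\le1$, then
$$a(x+v)\le g(x)-d_a+M\|v\|(1+d_a)\le g(x)+M\|v\|.$$
Taking the supremum over $a$ shows that $g$ is also upper semicontinuous at $x$.

## References

[1] D. Azagra, J. Ferrera, J. Gómez-Gil and C. Mudarra, *Extensions of convex functions with prescribed subdifferentials*, arXiv:1811.05538 (2018). Statement numbers refer to the arXiv text.

[2] J. M. Borwein and J. D. Vanderwerff, *Convex Functions: Constructions, Characterizations and Counterexamples*, Cambridge University Press, 2010.

[3] S. Caro and A. Hantoute, *Explicit data-dependent characterizations of the subdifferential of convex pointwise suprema and optimality conditions*, arXiv:2602.12821 (2026).

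[4] R. Correa, A. Hantoute and M. A. López, *Valadier-like formulas for the supremum function I*, J. Convex Anal. 25 (2018), 1253–1278.

[5] R. T. Rockafellar, *Level sets and continuity of conjugate convex functions*, Trans. Amer. Math. Soc. 123 (1966), 46–63.

[6] K. Schulz and B. Schwartz, *Finite extensions of convex functions*, Math. Operationsforsch. Statist. Ser. Optim. 10 (1979), 501–509.

[7] M. Valadier, *Sous-différentiels d'une borne supérieure et d'une somme continue de fonctions convexes*, C. R. Acad. Sci. Paris Sér. A-B 268 (1969), 39–42.
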